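\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,shuffle}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\ICF}{\mathcal{I}_{\mathrm{CF}}}
\newcommand{\sh}{\shuffle}
\newcommand{\word}{\mathsf{w}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\lv}{\boldsymbol{l}}
\newcommand{\br}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Const}{Const}
\DeclareMathOperator{\depth}{depth}

\begin{document}

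\title[The Hoffman basis over $\Z_{(2)}$ from three matrices]
{The Hoffman basis over $\Z_{(2)}$ from three $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose proved that, modulo confluence relations, the Hoffman words span
all admissible words over $\Z_{(2)}$. We give a short proof of this
theorem. The required relations are read off from products of three
$2\times2$ matrices of operators in characteristic $2$, adapted from a
representation due to Willwacher. Verifying them comes down to three
commutation rules for one operator, and these rules are its definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

By an index we mean a possibly empty tuple $\kk=(k_1,\ldots,k_d)$ of
positive integers. It has weight $|\kk|\coloneqq k_1+\cdots+k_d$ and
depth $\depth(\kk)\coloneqq d$. It is admissible unless its last entry
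is $1$, and it then defines the multiple zeta value (MZV)
\[
\zeta(\kk)\coloneqq\sum_{0<n_1<\cdots<n_d}n_1^{-k_1}\cdots n_d^{-k_d},
\]
with $\zeta(\varnothing)=1$. Let $\Ibb_N$ be the set of admissible
indices of weight $N$, and let $\Ibb_N^{\mathrm H}\subset\Ibb_N$ consist
of the Hoffman indices, those with no entries other than $2$ and $3$.
Brown used mixed Tate motives to prove the following statement,
conjectured by Hoffman \cite{Hoffman}.

\begin{thm}[Brown \cite{Brown}]\label{thm:brown}
The numbers $\zeta(\lv)$, $\lv\in\Ibb_N^{\mathrm H}$, span the
$\Q$-vector space of MZVs of weight $N$.
\end{thm}

This contains the dimension bound of Deligne--Goncharov \cite{DG} and
Terasoma \cite{Terasoma}. Hirose and Sato \cite[Remark~15]{HSblock}
conjectured that odd denominators suffice in Theorem~\ref{thm:brown}.
Hirose \cite{Hirose} recently proved this without motives, in the
stronger form recalled below, and Seki \cite{Seki} has reworked his
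argument. The purpose of this paper is to give a simpler proof of
Hirose's theorem.

\subsection{Main results}\label{sec:statement}

Put $\A\coloneqq\Z\langle e_0,e_1\rangle$ and
$\A^0\coloneqq\Z\oplus e_1\A e_0$. The words
\[
\word(\kk)\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_d-1}
\qquad(\kk\in\Ibb_N)
\]
form a basis of the part $\A^0_N$ of $\A^0$ of length $N$. The
confluence relations of Hirose and Sato form a submodule
$\ICF\subset\A^0$; see Section~\ref{sec:confluence}. Let $\Z_{(2)}$ be
the localization of $\Z$ at the prime $2$, and for admissible $\kk$ let
$\zeta^{\mathrm{cf}}(\kk)$ be the class of
$(-1)^{\depth(\kk)}\word(\kk)$ in
\[
\mathcal Z^{\mathrm{cf}}\coloneqq(\A^0/\ICF)\otimes\Z_{(2)}.
\]

\begin{thm}[Hirose \cite{Hirose}]\label{thm:main}
For all $N\ge0$ and $\kk\in\Ibb_N$,
\[
\zeta^{\mathrm{cf}}(\kk)\in
\sum_{\lv\in\Ibb_N^{\mathrm H}}\Z_{(2)}\,\zeta^{\mathrm{cf}}(\lv).
\]
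\end{thm}

Real MZVs satisfy the confluence relations
\cite[Theorem~21]{HSconfluence}, so the conjecture of Hirose and Sato
follows.

\begin{cor}
Every MZV of weight $N$ lies in
$\sum_{\lv\in\Ibb_N^{\mathrm H}}\Z_{(2)}\,\zeta(\lv)$.
\end{cor}

For the motivic consequences of Theorem~\ref{thm:main}, which include
the Deligne--Drinfeld conjecture, see \cite[Section~1.2]{Hirose}.

\subsection{Relation to earlier proofs}\label{sec:earlier}

We follow Hirose's strategy. For each $\kk$, one looks for a sum of
words in $e_0,e_1,e_z$ that avoid $e_0e_0$ and contain many letters
$e_0$, and whose confluence relation rewrites $\word(\kk)$ modulo $2$.
Duality and an induction finish the proof. The difficulty lies in
finding this element.

Hirose constructs it from a family of auxiliary letters, a doubling
homomorphism and a pair of mutually inverse maps, and then extracts a
leading term. Seki, who states the theorem for real MZVs, needs only one
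auxiliary letter and has no lower-order terms. The form of
Proposition~\ref{prop:key} below is due to him
\cite[Propositions~2.5 and~2.8]{Seki}. He assembles the element from an
auxiliary family of nested shuffle products, which he shows to be
linearly independent modulo $2$ \cite[Section~4]{Seki}. The members of
that family do not in general have the required property themselves, so
a suitable combination has to be found.

Here the element is written down directly, as a matrix coefficient.
There is no auxiliary family, no linear independence or leading term to
establish, and no map to invert.

The matrices are a variant of Willwacher's representation $\rho$ of the
Lie algebra $\mathfrak t_4$ in characteristic $2$
\cite[Lemma~3.1]{Willwacher}: our $X_0,X_1,X_z$ correspond to his
$\rho(t_{12}),\rho(t_{23}),\rho(t_{24})$. He applies $\rho$ to Lie
solutions of the pentagon equation in order to simplify OpenAI's proof
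of the Deligne--Drinfeld conjecture \cite{OpenAI}, and he credits
Enriquez and Schneps (see \cite{ES}) with inspiring its formula. The use
of the three elements $x^2$, $y$, $[x,y]$ modulo $2$ goes back to
\cite{OpenAI}. We add two observations. First, such matrices can be
built from a single operator that is defined by the commutation rules it
has to satisfy. Second, with a suitable initial value for this operator,
their matrix coefficients are exactly the elements that Hirose's
strategy calls for. No result of the papers cited in this subsection is
used in our proof.

\subsection{Outline of the proof of the main theorem}\label{sec:outline}

For an index $\kk=(k_1,\ldots,k_d)$, put
\[
h(\kk)\coloneqq\lfloor k_1/2\rfloor+\cdots+\lfloor k_d/2\rfloor .
\]
In Section~\ref{sec:construction} we define a sum $R(\kk)$ of words of
length $|\kk|$ in $e_0,e_1,e_z$. With the maps $\varphi_\sh$, $\lambda$
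and $\tau_\infty$ of Section~\ref{sec:confluence}, it gives the
confluence relation
\begin{equation}\label{eq:relation}
\tau_\infty\lambda(R(\kk))-\lambda\varphi_\sh(R(\kk))\in\ICF .
\end{equation}
Its two terms are treated in Sections~\ref{sec:first}
and~\ref{sec:second}.

\begin{prop}\label{prop:key}
Let $N>0$ and $\kk\in\Ibb_N$.
\begin{enumerate}
\item[\textup{(i)}] $\tau_\infty\lambda(R(\kk))$ is a $\Z$-linear
combination of words $\word(\lv)$, where $\lv\in\Ibb_N$ has all entries
at least $2$ and $\depth(\lv)\ge h(\kk)$.
\item[\textup{(ii)}]
$\lambda\varphi_\sh(R(\kk))\equiv\word(\kk)\pmod{2\A^0_N}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $N>0$. Let $\Hcal_N$ be the $\Z$-span of the words
$\word(\lv)$ with $\lv\in\Ibb_N^{\mathrm H}$, and put
\[
G\coloneqq\A^0_N/\bigl(\Hcal_N+(\ICF\cap\A^0_N)\bigr).
\]
Suppose that some $\word(\kk)$ is nonzero in $G/2G$, and choose it with
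$h(\kk)$ maximal. By \eqref{eq:relation} and
Proposition~\ref{prop:key}, one of the words $\word(\lv)$ in (i) is also
nonzero in $G/2G$. Then $\lv$ is not a Hoffman index, so it has an entry
at least $4$. This gives $h(\lv)>\depth(\lv)\ge h(\kk)$, a
contradiction.

Hence $G=2G$. Being a finitely generated abelian group, $G$ is finite of
odd order $m$. Thus $m\,\word(\kk)\in\Hcal_N+\ICF$ for every
$\kk\in\Ibb_N$, and $m$ is invertible in $\Z_{(2)}$.
\end{proof}

\section{Confluence relations}\label{sec:confluence}

This section lists everything that the proof takes from
\cite{HSconfluence}.

Put $\A_z\coloneqq\Z\langle e_0,e_1,e_z\rangle$. Let $\A_z^0$ be the
span of the words, including the empty word $1$, that do not begin with
$e_0$ and do not end with $e_1$. The shuffle product $u\sh v$ of two
words is the sum of their interleavings, counted with multiplicity. The
ring homomorphism $\Const\colon\A_z\to\A$ fixes $e_0,e_1$ and kills
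$e_z$. We write $\br P$ for the indicator of a condition $P$.

For $t\in\{0,z\}$, the linear operator $\partial_{1,t}$ on $\A_z$ is
given by
\begin{equation}\label{eq:partial}
\partial_{1,t}(e_{a_1}\cdots e_{a_n})\coloneqq
\sum_{i=1}^n\bigl(\br{\{a_i,a_{i+1}\}=\{1,t\}}
-\br{\{a_{i-1},a_i\}=\{1,t\}}\bigr)\,
e_{a_1}\cdots\widehat{e_{a_i}}\cdots e_{a_n},
\end{equation}
where $a_0=0$, $a_{n+1}=1$, and the hat marks an omitted letter. The
formula
\begin{equation}\label{eq:phi}
\varphi_\sh(w)\coloneqq\sum_{m\ge0}\ \sum_{t_1,\ldots,t_m\in\{0,z\}}
\Const(\partial_{1,t_1}\cdots\partial_{1,t_m}w)\sh e_{t_1}\cdots e_{t_m}
\end{equation}
defines a linear endomorphism of $\A_z^0$.

The regularized limit $z\to1$ is a length-preserving $\Z$-linear map
$\lambda\colon\A_z^0\to\A^0$ \cite[Definition~19]{HSconfluence}. We
need only the following case of its definition. If a word $u\in\A_z^0$
ends with $e_0$, then
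\begin{equation}\label{eq:lambda}
\lambda(u)=u|_{e_z\mapsto e_1},\qquad
\lambda(u\sh e_z^m)=0\quad(m\ge1).
\end{equation}
The module of confluence relations is
\cite[Definition~22 and Remark~23]{HSconfluence}
\[
\ICF\coloneqq\{\lambda(w)-\lambda\varphi_\sh(w):w\in\A_z^0\}.
\]

Finally, let $\tau_\infty$ be the anti-automorphism of $\A$ with
$e_0\mapsto-e_1$ and $e_1\mapsto-e_0$. Duality is a confluence relation:
$v-\tau_\infty(v)\in\ICF$ for all $v\in\A^0$
\cite[Theorem~30]{HSconfluence}. Therefore
$\tau_\infty\lambda(w)-\lambda\varphi_\sh(w)\in\ICF$ for every
$w\in\A_z^0$, and \eqref{eq:relation} is the case $w=R(\kk)$.

\section{The operator \texorpdfstring{$B$}{B}}\label{sec:operator}

Let $\V$ be the $\F_2$-vector space whose basis is the set of all
indices, including $\varnothing$. Define operators $x,y$ on $\V$ by
\[
x(k_1,\ldots,k_d)\coloneqq(k_1,\ldots,k_{d-1},k_d+1),\qquad
y(k_1,\ldots,k_d)\coloneqq(k_1,\ldots,k_d,1),
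\]
with $x\varnothing\coloneqq0$ and $y\varnothing\coloneqq(1)$. Operators
are composed from right to left, and $[P,Q]=PQ+QP$ is the commutator.
Put $s\coloneqq[x^2,y]$.

For $j\in\Z$, let $\V_j$ be the span of the indices $\kk$ with
$h(\kk)\le j$. Clearly
\begin{equation}\label{eq:filtration}
y\V_j\subset\V_j,\qquad x\V_j\subset\V_{j+1},\qquad
x^2\V_j\subset\V_{j+1}.
\end{equation}

\begin{lem}\label{lem:B}
There is an operator $B$ on $\V$ that raises the weight by one,
preserves every $\V_j$, and satisfies
\[
B\varnothing=y\varnothing,\qquad[B,y]=0,\qquad[B,[x,y]]=s,\qquad
[B,x^2]=s.
\]
\end{lem}

\begin{proof}
According as its last entry is $1$, $2$ or at least $3$, a nonempty
index is uniquely of the form $y\lv$, $xy\lv$ or $x^2\lv$, with
$\lv\ne\varnothing$ in the last case. So we may put
$B\varnothing\coloneqq y\varnothing$ and define, by recursion on the
weight,
\begin{align*}
B(y\lv)&\coloneqq yB\lv,\\
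B(xy\lv)&\coloneqq yB(x\lv)+[x,y]B\lv+s\lv,\\
B(x^2\lv)&\coloneqq x^2B\lv+s\lv.
\end{align*}
The last line also holds for $\lv=\varnothing$, where both sides vanish.
Since $yB(x\lv)=B(yx\lv)$ by the first line, the three lines are the
three commutation rules.

The values of $h$ on $y\lv$, $xy\lv$ and $x^2\lv$ are $h(\lv)$,
$h(\lv)+1$ and $h(\lv)+1$. By \eqref{eq:filtration} and induction on the
weight, $B\kk$ therefore lies in $\V_{h(\kk)}$ and has weight $|\kk|+1$.
\end{proof}

\section{Construction of \texorpdfstring{$R(\kk)$}{R(k)}}
\label{sec:construction}

Let the matrices
\[
X_0\coloneqq\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
X_1\coloneqq\begin{pmatrix}0&x^2\\0&0\end{pmatrix},\qquad
X_z\coloneqq\begin{pmatrix}B&[x,B]\\0&B\end{pmatrix}
\]
act on column vectors in $\V\oplus\V$. Let
$v_0\coloneqq\binom{\varnothing}{0}$, and let $p$ be the projection to
the first summand. For a word $w=e_{a_1}\cdots e_{a_n}$ in
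$e_0,e_1,e_z$, put
\[
X(w)\coloneqq X_{a_1}\cdots X_{a_n},\qquad
\mu(w)\coloneqq pX(w)v_0\in\V.
\]

\begin{defn}
For any index $\kk$, let $R(\kk)$ be the sum, with coefficients
$1\in\Z$, of all words $w$ such that $\kk$ occurs in $\mu(w)$.
\end{defn}

For example, $R(\varnothing)=1$, $R(1)=e_z$, $R(2)=e_ze_0$, and
\[
R(3)=e_1e_0e_z+e_1e_ze_0+e_ze_0e_z,\qquad
R(4)=e_1e_0e_ze_0+e_ze_0e_ze_0 .
\]
The next lemma shows in particular that $R(\kk)$ is a finite sum and
belongs to $\A_z^0$.

\begin{lem}\label{lem:words}
Suppose that the index $\kk$ occurs in $\mu(w)$. Then:
\begin{enumerate}
\item[\textup{(a)}] $w$ has length $|\kk|$ and contains at least
$h(\kk)$ letters $e_0$;
\item[\textup{(b)}] $w$ does not begin with $e_0$, does not contain
$e_0e_0$, and does not end with $e_1e_z^m$ for any $m\ge0$;
\item[\textup{(c)}] $w$ contains $e_z$, unless $\kk=\varnothing$.
\end{enumerate}
\end{lem}

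\begin{proof}
(a) Give an index $\lv$ the degree $|\lv|$ in the first summand and
$|\lv|+1$ in the second. Each matrix raises the degree by one, which
proves the first claim. By \eqref{eq:filtration} and Lemma~\ref{lem:B},
$X_1$ and $X_z$ preserve $\V_j\oplus\V_{j-1}$, while $X_0$ maps it into
$\V_{j+1}\oplus\V_j$. As $v_0\in\V_0\oplus\V_{-1}$, we get
$\mu(w)\in\V_j$, where $j$ is the number of letters $e_0$ in $w$.

(b) We have $pX_0=0$ and $X_0^2=0$. Also $X_1X_z^mv_0=0$, since
$\V\oplus0$ is preserved by $X_z$ and killed by $X_1$.

(c) Both $X_0$ and $X_1$ preserve
$\F_2\varnothing\oplus\F_2\varnothing$.
\end{proof}

\section{Proof of Proposition~\ref*{prop:key} (i)}\label{sec:first}

Since $\kk$ is nonempty and admissible, $h(\kk)\ge1$. Let $S$ be the set
of words of length $N$ in $\A_z^0$ that avoid $e_0e_0$, contain at least
$h(\kk)$ letters $e_0$, and have only letters $e_z$ after their last
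$e_0$. By Lemma~\ref{lem:words}, $R(\kk)$ is a sum of words in $S$.

Write $w\in S$ as $ue_z^m$, where $u$ ends with $e_0$. If $m\ge1$, then
$u\sh e_z^m$ is the sum of $w$ and of words in $S$ with fewer than $m$
final letters $e_z$. By \eqref{eq:lambda} and induction on $m$, it
follows that $\lambda(w)$ is a $\Z$-linear combination of words in
$\A^0_N$ that avoid $e_0e_0$ and contain at least $h(\kk)$ letters
$e_0$.

Up to sign, $\tau_\infty$ takes such a word to a word
$\word(\lv)\in\A^0_N$ that avoids $e_1e_1$ and contains at least
$h(\kk)$ letters $e_1$. These two conditions say that all entries of
$\lv$ are at least $2$ and that $\depth(\lv)\ge h(\kk)$.\qed

\section{Proof of Proposition~\ref*{prop:key} (ii)}\label{sec:second}

Let $x$ and $y$ act diagonally on $\V\oplus\V$, and put
\[
T_0\coloneqq x+X_0+X_1=\begin{pmatrix}x&x^2\\1&x\end{pmatrix},\qquad
T_z\coloneqq y.
\]

\begin{lem}\label{lem:commutators}
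For $t\in\{0,z\}$ and $a\in\{0,1,z\}$, we have
$[T_t,X_a]=\br{a\in\{1,t\}}\,[X_1,X_t]$.
\end{lem}

\begin{proof}
Let $t=0$. The cases $a=0,1$ hold because $x$ commutes with $X_0$ and
$X_1$. For $a=z$, multiplying out gives
\[
T_0X_z=\begin{pmatrix}xB&xBx\\B&Bx\end{pmatrix}=X_zT_0 .
\]

Let $t=z$. Clearly $[y,X_0]=0$. Since $y$ commutes with $B$, the
matrices $[y,X_1]$, $[y,X_z]$ and $[X_1,X_z]$ vanish except in the upper
right corner. Their entries there are
\[
[y,x^2],\qquad[y,[x,B]]=[B,[x,y]],\qquad[x^2,B],
\]
and all three equal $s$ by Lemma~\ref{lem:B}.
\end{proof}

For any index $\kk$, put
$\word_z(\kk)\coloneqq e_ze_0^{k_1-1}\cdots e_ze_0^{k_d-1}$.

\begin{lem}\label{lem:derivative}
For every index $\kk$ and $t\in\{0,z\}$, we have, modulo $2$,
\[
\partial_{1,t}R(\kk)\equiv
\begin{cases}
R(\lv)&\text{if $\word_z(\kk)=\word_z(\lv)e_t$ for an index $\lv$},\\
0&\text{otherwise}.
\end{cases}
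\]
\end{lem}

\begin{proof}
Group the terms of \eqref{eq:partial} by the adjacent pair of labels
that they test. This shows that, modulo $2$, $\partial_{1,t}w$ is the
sum of the results of all possible moves of the following kinds: replace
a factor $e_1e_t$ or $e_te_1$ of the word $w$ by $e_1+e_t$; remove a
last letter $e_t$; if $t=0$, remove a first letter $e_1$.

Fix a word $u=e_{a_1}\cdots e_{a_n}$, and write $\langle f,u\rangle$ for
the coefficient of $u$ in $f$, reduced modulo $2$. Summing over all
words $w$ and reading the moves backwards gives
\begin{align*}
\sum_w\langle\partial_{1,t}w,u\rangle X(w)
={}&\sum_{i:\,a_i\in\{1,t\}}
X_{a_1}\cdots X_{a_{i-1}}[X_1,X_t]X_{a_{i+1}}\cdots X_{a_n}\\
&+X(u)X_t+\br{t=0}X_1X(u).
\end{align*}
By Lemma~\ref{lem:commutators} and the Leibniz rule, the sum over $i$ is
$[T_t,X(u)]$. So the right-hand side equals
\[
(x+X_0)X(u)+X(u)(x+X_1)\quad(t=0),\qquad
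yX(u)+X(u)(y+X_z)\quad(t=z).
\]
Now $pX_0=0$, and $v_0$ is killed by both $x+X_1$ and $y+X_z$. Hence
\[
\sum_w\langle\partial_{1,0}w,u\rangle\,\mu(w)=x\mu(u),\qquad
\sum_w\langle\partial_{1,z}w,u\rangle\,\mu(w)=y\mu(u).
\]
Compare the coefficients of $\kk$. On the left we get
$\langle\partial_{1,t}R(\kk),u\rangle$. On the right we get
$\langle R(\lv),u\rangle$ if $\kk=x\lv$ (for $t=0$) or $\kk=y\lv$ (for
$t=z$), and $0$ if there is no such index $\lv$. In both cases the
condition on $\lv$ is equivalent to $\word_z(\kk)=\word_z(\lv)e_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} \textup{(ii)}]
By Lemma~\ref{lem:words}(c), $\Const R(\lv)=\br{\lv=\varnothing}$.
Repeated use of Lemma~\ref{lem:derivative} therefore gives
\[
\Const\bigl(\partial_{1,t_1}\cdots\partial_{1,t_m}R(\kk)\bigr)
\equiv\br{e_{t_1}\cdots e_{t_m}=\word_z(\kk)}\pmod 2.
\]
By \eqref{eq:phi},
$\varphi_\sh(R(\kk))\equiv\word_z(\kk)\pmod{2\A_z^0}$. As $\kk$ is
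nonempty and admissible, $\word_z(\kk)$ ends with $e_0$, and
\eqref{eq:lambda} gives $\lambda(\word_z(\kk))=\word(\kk)$.
\end{proof}

\end{document}
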